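\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}

\title[Fractional Brownian motion on manifolds]{Equivalence of laws and the Cameron--Martin theorem for fractional Brownian motion on manifolds}
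\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two elliptic differential equations on a compact manifold, driven by fractional Brownian motions with the same Hurst parameter $H>\frac14$, have equivalent laws on path space. For $H>\frac12$ this happens exactly when they induce the same Riemannian metric. For $H<\frac12$ it happens exactly when they induce the same metric and the same LeJan--Watanabe connection. In particular, the intrinsic and extrinsic constructions of fractional Brownian motion on a Riemannian manifold are always equivalent. We then prove Driver's Cameron--Martin theorem for $H>\frac12$, with an explicit integration by parts formula, and show that for $H<\frac12$ integration by parts along Driver's vector fields fails on every manifold that is not flat. The proofs use a fractional substitute for L\'evy's rotation invariance, a filtering argument, and a cubic variation which recovers the connection along a single sample path.
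\end{abstract}

\maketitle

\section{Introduction}

Equations driven by geometric rough paths obey the ordinary chain rule, so they make sense on manifolds \cite{CDL}. Fractional Brownian motion $B$ has a canonical rough path lift when its Hurst parameter satisfies $H>\frac14$ \cite{CQ}. On a compact connected manifold $M$ of dimension $d$ one can therefore solve
\begin{equation}\label{eq:Y}
\mathrm dY_t=V_0(Y_t)\dd t+\sum_{a=1}^m V_a(Y_t)\circ\mathrm dB^a_t,\qquad Y_0=o .
\end{equation}
Given a metric $g$ and a metric connection $\nabla$, one can also roll a $d$-dimensional fractional Brownian motion onto $M$:
\begin{equation}\label{eq:dev}
\mathrm dU_t=\sum_{a=1}^dE_a(U_t)\circ\mathrm dB^a_t,\qquad X_t=\pi(U_t),\qquad X_0=o .
\end{equation}
Here the $E_a$ are the standard horizontal vector fields on the orthonormal frame bundle $\pi:O(M)\to M$. We write $\mu_{g,\nabla}$ for the law of $X$ on $C([0,1];M)$. Cass and Lim \cite{CL} computed the difference between the rough and Skorohod integrals of solutions to such equations in Euclidean space, and named Gaussian processes on manifolds as a setting which calls for a calculus of this kind. The present paper treats the first two questions that such a calculus has to answer. Which equations define the same null sets on path space? Is there a Cameron--Martin theorem?

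For Brownian motion both answers are classical. The measure class of an elliptic diffusion depends only on the metric defined by its generator. Driver \cite{Dr} and Hsu \cite{Hs1} proved that, for the Levi-Civita connection and a Cameron--Martin path $h$, the vector field $(U_th_t)_{t\le1}$ on path space generates a flow which preserves this class. The associated derivative $D_h$ satisfies
\begin{equation}\label{eq:driver}
\E[D_hF]=\E\Big[F\int_0^1\big(\dot h_t+\tfrac12\mathrm{Ric}_{U_t}h_t\big)\cdot\mathrm dB_t\Big],
\end{equation}
a formula which goes back to Bismut \cite{Bi} and is the starting point of analysis on curved path space \cite{Hs2}. Both results rest on L\'evy's theorem that $\int O\dd B$ is a Brownian motion for every adapted orthogonal process $O$.

For $H\neq\frac12$ this invariance fails, even for deterministic $O$. The fractional Girsanov theorem \cite{DU,NO} changes the drift $V_0$, but not the other vector fields; see also \cite{CSW} for flat Gaussian path spaces. The process \eqref{eq:dev} was considered by Baudoin and Coutin \cite{BC}, who obtained for $H>\frac12$ an integration by parts formula along the images of translations of $B$. In the presence of curvature these are not the fields $U_th_t$. Pathwise constructions of flows of Driver's type are due to Lyons and Qian \cite{LQ} and to Bailleul \cite{Ba}, who also gives an integration by parts formula for the Euclidean fractional rough path. To our knowledge, neither question has been answered for any $H\ne\frac12$.

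Call \eqref{eq:Y} \emph{elliptic} if $V(x)=(V_1(x),\dots,V_m(x)):\R^m\to T_xM$ is onto for every $x$. The equation then determines a metric $g$, characterized by $VV^*=\Id$, and a metric connection
\begin{equation}\label{eq:LW}
\nabla_v\zeta=V(x)\big(\mathrm d(V^*\zeta)(v)\big),\qquad v\in T_xM,
\end{equation}
known as its LeJan--Watanabe connection \cite{LW,ELL}. We prove the following.

\begin{thmA}
Let $Y$ and $\bar Y$ solve elliptic equations \eqref{eq:Y} with smooth coefficients, the same starting point and the same $H$. The numbers of driving components may differ. Let $(g,\nabla)$ and $(\bar g,\bar\nabla)$ be the associated metrics and connections.
\begin{enumerate}
\item[(i)] If $\frac12<H<1$, the laws of $Y$ and $\bar Y$ are equivalent if and only if $g=\bar g$.
\item[(ii)] If $\frac14<H<\frac12$, they are equivalent if and only if $g=\bar g$ and $\nabla=\bar\nabla$.
\end{enumerate}
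In both cases the law of $Y$ is equivalent to $\mu_{g,\nabla}$.
\end{thmA}

\begin{thmB}
Let $\nabla$ be the Levi-Civita connection of $g$, with curvature tensor $R$.
\begin{enumerate}
\item[(i)] Let $\frac12<H<1$. For every Cameron--Martin path $h$, the field $U_th_t$ generates a global flow which leaves $\mu_{g,\nabla}$ quasi-invariant. Moreover $\E[D_hF]=\E[Fz_h]$ for all smooth cylinder functions $F$, with an explicit weight $z_h$ having moments of all orders.
\item[(ii)] Let $\frac14<H<\frac12$ and $R\not\equiv0$. There is a linear path $h$ for which $D_h$ is not closable, and for which no integrable $z_h$ satisfies this identity.
\end{enumerate}
\end{thmB}

Theorem A covers the whole range of $H$ in which the canonical lift exists, the case $H=\frac12$ being classical. Here are two consequences. If $M\subset\R^m$ and $V(x)$ is the orthogonal projection onto $T_xM$, then \eqref{eq:LW} is the Levi-Civita connection. Hence projecting an ambient fractional Brownian motion gives the same measure class as rolling, whatever the isometric embedding. If $m=d$, the fields $V_a$ are parallel. For $H<\frac12$ the measure class then determines $V$ up to a constant orthogonal matrix, whereas for $H\ge\frac12$ it determines only $\sum_aV_a\otimes V_a$. For instance, the left and right fractional Brownian motions of \cite{BC} on a non-abelian compact connected group with a bi-invariant metric are equivalent for $H>\frac12$ and mutually singular for $H<\frac12$. The weight in Theorem B is given in \eqref{eq:ibp}; the Ricci term of \eqref{eq:driver} is replaced there by a non-local functional of the full curvature tensor.

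The proofs use three mechanisms. For $H>\frac12$, we commute an adapted rotation with the fractional integral that produces $B$ from a Brownian motion. The commutator turns out to be a bounded drift, so the classical theorems of L\'evy and Girsanov apply.

For $H<\frac12$ this commutator is only a distribution, and it leaves a trace on each sample path. Normalized increments over intervals of length $\delta$ acquire third moments of order $\delta^H$. Since $\delta^{-1}$ increments are available, these moments can be detected when $\delta^H\gg\delta^{1/2}$. We compute the resulting cubic variation and show that it determines the connection. The computation follows the approach of Liu and Tindel \cite{LT} to the weighted variations of \cite{NNT}.

The hardest step is to show that nothing else can be detected. The anti-development of $Y$ is $\int P\circ\mathrm dB$, where $P_t$ is a $d\times m$ matrix with orthonormal rows. For the connection \eqref{eq:LW}, the matrix $\Id-P_sP_t^T$ is roughly of size $|t-s|^{2H}$, rather than $|t-s|^H$. If $P$ were deterministic, this would give a Hilbert--Schmidt perturbation of the covariance for $H>\frac14$, much as for Cheridito's mixed fractional Brownian motion \cite{Ch}. In fact $P$ is random, but it is a function of the observed past, so the idea of conditionally Gaussian filtering \cite{LS} applies. It reduces the problem to a bound on an anticipating integral, which we prove by a martingale decomposition related to stochastic sewing \cite{Le,MP}.

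Section 2 fixes notation and Section 3 computes the cubic variation. Sections 4 and 5 prove the substitutes for L\'evy's theorem above and below $H=\frac12$. Theorems A and B are proved in Section 6, and two routine lemmas are left to the Appendix.

\section{Preliminaries}

We write $x_{s,t}=x_t-x_s$, and $x(I)$ for the increment of $x$ over an interval $I$. The $\gamma$-H\"older seminorm is $[x]_\gamma$, taken over $[0,1]$ unless indicated. Repeated coordinate indices are summed. The norm of $L^n(\Omega)$ is $\|\cdot\|_n$, and a bound or limit holds \emph{in $L^{\infty-}$} if it holds in $L^n(\Omega)$ for every finite $n$. Equivalence of measures is denoted by $\sim$. Manifolds are smooth, compact and without boundary, and are regarded as embedded in a Euclidean space. All vector fields are smooth.

\subsection{Fractional Brownian motion}
Let $W$ be a two-sided Brownian motion in $\R^m$, and let $\F_t$ be generated by its increments up to time $t$. With $\alpha=H-\frac12$, we take
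\begin{equation}\label{eq:MVN}
B_t=\frac1{\Gamma(1+\alpha)}\int_\R\big((t-r)_+^\alpha-(-r)_+^\alpha\big)\dd W_r .
\end{equation}
Each component has variance $c_H|t|^{2H}$; the constant is immaterial, since it can be absorbed in the metric. Let $J^cf(t)=\Gamma(c)^{-1}\int_0^t(t-s)^{c-1}f(s)\dd s$. The Cameron--Martin space of $B$ on $[0,1]$ is $\mathcal H=J^{1+\alpha}(L^2[0,1])$, see \cite{DU}. Its elements are $H$-H\"older.

\subsection{Rough differential equations}
Throughout, $\gamma\in(\frac14,H)$ is close to $H$. The canonical lift $\mathbf B$ is the limit of the lifts of the piecewise linear approximations of $B$. Its second level is $\mathbb B^{ab}_{s,t}=\int_s^tB^a_{s,r}\circ\mathrm dB_r^b$, and its homogeneous H\"older norm $[\mathbf B]_\gamma$ lies in $L^{\infty-}$ \cite[Chapter 15]{FV}. The solution of $\mathrm d\xi=V_a(\xi)\circ\mathrm dB^a$ is a continuous function of $\mathbf B$. For smooth $f$ and $n\geq0$, the Euler estimate \cite[Corollary 10.15]{FV} gives
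\begin{equation}\label{eq:euler}
\Big|f(\xi_t)-\sum_{k=0}^nV_{a_1}\cdots V_{a_k}f(\xi_s)\,\mathbf B_{s,t}^{a_1\cdots a_k}\Big|\le C\big([\mathbf B]_\gamma|t-s|^\gamma\big)^{n+1}.
\end{equation}
This holds for any geometric $\gamma$-H\"older driver, and $C$ depends on $f$ only through bounds on finitely many derivatives.

Our equivalence results all reduce to one situation. Let $E_1,\dots,E_d$ be vector fields on a manifold $\mathcal M$, and let $P:\mathcal M\to\mathbb S$ be smooth, where $\mathbb S=\{p\in\R^{d\times m}:pp^T=\Id\}$. We compare the solutions of
\begin{equation}\label{eq:pair}
\mathrm d\xi=\sum_{i\le d,\,n\le m}E_i(\xi)P_{in}(\xi)\circ\mathrm dB^n,\qquad
\mathrm d\eta=\sum_{i\le d}E_i(\eta)\circ\mathrm dB^i,
\end{equation}
started from the same deterministic point. For Brownian motion, L\'evy's theorem says that these are the same equation up to a drift.

\subsection{Connections and the development}
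Let $\mathsf e_a$ be the standard basis of $\R^d$. For $f\in C^\infty(M)$ and $\tilde f=f\circ\pi$,
\begin{equation}\label{eq:hess}
E_a\tilde f(u)=\mathrm df(u\mathsf e_a),\qquad E_aE_b\tilde f(u)=(\nabla_{u\mathsf e_a}\mathrm df)(u\mathsf e_b).
\end{equation}
For the Levi-Civita connection, the symmetry of the Hessian and the Ricci identity give
\begin{equation}\label{eq:ricci}
E_bE_c\tilde f=E_cE_b\tilde f,\qquad
E_aE_bE_c\tilde f-E_cE_aE_b\tilde f=-\mathrm df\big(R(u\mathsf e_a,u\mathsf e_c)u\mathsf e_b\big).
\end{equation}
The measure $\mu_{g,\nabla}$ does not depend on the initial frame. Every smooth curve from $o$ is the development of a smooth path. Hence, by the support theorem \cite[Chapter 15]{FV}, $X$ visits every non-empty open set before time $1$ with positive probability.

\section{Cubic variation of controlled paths}

Let $t_k=k\delta$. We use the following law of large numbers. Let $F\in L^{\infty-}$ be a functional of $B$, put $F_k=F(\delta^{-H}B_{t_k,t_k+\delta\,\cdot})$, and let $f$ be a process whose $\gamma$-H\"older norm lies in $L^{\infty-}$. Then
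\begin{equation}\label{eq:lln}
\delta\sum_{0\le t_k<t}f_{t_k}F_k\longrightarrow\E[F]\int_0^tf_s\dd s\qquad\text{in $L^{\infty-}$ as $\delta\to0$.}
\end{equation}
Indeed, $(F_k)$ is stationary and ergodic, with a law independent of $\delta$. The ergodic theorem gives \eqref{eq:lln} for step processes on a fixed partition, and the general case follows by approximation. Combining this with \eqref{eq:euler}, and taking $3\gamma>2H$, we obtain for every $H$
\begin{equation}\label{eq:qv}
\delta^{1-2H}\sum_{t_{k+1}\le t}f(\xi)_{t_k,t_{k+1}}^2\longrightarrow c_H\int_0^t\sum_a(V_af)^2(\xi_s)\dd s .
\end{equation}

In the rest of this section $\frac14<H<\frac12$. Choose $\gamma$ and $\lambda$ with $4H-2\gamma<\lambda<\min(3\gamma,1)$.

\begin{definition}
A real process $x$ is \emph{regular}, with coefficients $(x^a)$ and $(x^{ab})$, if there is $\Xi\in L^{\infty-}$ which bounds the coefficients and satisfies, for $0\le s<t\le1$,
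\[
|x_{s,t}-x^a_sB^a_{s,t}-x^{ab}_s\mathbb B^{ab}_{s,t}|\le\Xi|t-s|^\lambda,\quad
|x^b_{s,t}-x^{ab}_sB^a_{s,t}|\le\Xi|t-s|^{2\gamma},\quad
|x^{ab}_{s,t}|\le\Xi|t-s|^\gamma .
\]
\end{definition}

By \eqref{eq:euler}, $f(\xi)$ is regular with coefficients $V_af(\xi)$ and $V_aV_bf(\xi)$. Multiplying a regular process and its coefficients by a deterministic $C^1$ function preserves regularity.

\subsection{The limit}
Fix an integer $n_0\ge2$. Let $I_1=[0,1]$, $I_2=[1,2]$, $I_3=[n_0,n_0+1]$, and $I^k_q=\delta(k+I_q)$. If $I_q=[i,i+1]$, set
\[
\varphi_q(s)=\tfrac12c_H\big(|s-i|^{2H}-|s-i-1|^{2H}\big).
\]
This function is bounded, continuous and of bounded variation, and $\E[B^1_{s,t}B^1(I_q)]=\varphi_q(t)-\varphi_q(s)$. In this section $(p,q,r)$ always denotes a permutation of $(1,2,3)$. Define
\[
c_{pqr}=\int_{I_p}\varphi_q\dd\varphi_r,\qquad
S_\delta(x_1,x_2,x_3)_t=\delta^{1-4H}\sum_{k\ge0,\ t_{k+n_0+1}\le t}x_1(I_1^k)\,x_2(I_2^k)\,x_3(I_3^k).
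\]

\begin{proposition}\label{prop:cubic}
If $x_1,x_2,x_3$ are regular, then
\[
S_\delta(x_1,x_2,x_3)_t\longrightarrow\int_0^t\Psi_s\dd s\quad\text{in }L^{\infty-},\qquad\text{where}\quad
\Psi=\sum_{(p,q,r)}c_{pqr}\,x_p^{ab}x_q^ax_r^b .
\]
\end{proposition}

\begin{proof}
All estimates are in $L^{\infty-}$. Put $\mathbb B_k(I_p)=\int_{I_p^k}B_{t_k,s}\otimes\circ\,\mathrm dB_s$. Then
\[
x_p(I_p^k)=x_p^a(t_k)B^a(I_p^k)+x_p^{ab}(t_k)\mathbb B_k^{ab}(I_p)+O(\delta^\lambda).
\]
Multiply the three expansions. Apart from the terms of degree three and four in $B$, the total contribution to $S_\delta$ is $O(\delta^{\lambda+2\gamma-4H})$, which tends to zero.

\emph{Degree four.} Let $\rho_{pr}=\E[B^1(I_p)B^1(I_r)]=\int_{I_p}\mathrm d\varphi_r$. The mean of $\int_{I_p}B^a\circ\mathrm dB^b$ is $-\varphi_p(0)\mathbf 1_{a=b}$. Wick's formula, applied to piecewise linear approximations, yields
\begin{multline*}
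\E\Big[B^c(I_q)B^e(I_r)\int_{I_p}B^a\circ\mathrm dB^b\Big]=-\mathbf 1_{a=b,\,c=e}\,\varphi_p(0)\rho_{qr}\\
+\mathbf 1_{a=c,\,b=e}\big(c_{pqr}-\varphi_q(0)\rho_{pr}\big)+\mathbf 1_{a=e,\,b=c}\big(c_{prq}-\varphi_r(0)\rho_{pq}\big).
\end{multline*}
Let $f^b_q=x_q^bx_p^cx_r^c$. Its increments equal $f_q^{ab}(s)B^a_{s,t}+O(|t-s|^{2\gamma})$, where $f_q^{ab}$ is given by the Leibniz rule. In particular
\[
f_q^{aa}=x_q^{aa}x_p^cx_r^c+x_p^{ab}x_q^ax_r^b+x_r^{ab}x_q^ax_p^b .
\]
By \eqref{eq:lln}, the terms of degree four converge to
\begin{equation}\label{eq:deg4}
\int_0^t\Big(\Psi-\sum_q\varphi_q(0)\rho_{pr}f_q^{aa}\Big)\dd s .
\end{equation}

\emph{Degree three, first chaos.} Split each product $B^a(I_1^k)B^b(I_2^k)B^c(I_3^k)$ into its components in the first and third Wiener chaos. The first components contribute
\begin{equation}\label{eq:first}
\sum_q\rho_{pr}\,\delta^{1-2H}\sum_kf_q^b(t_k)B^b(I_q^k).
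\end{equation}
Put $A_{n,n'}=f_q^b(t_n)B^b_{t_n,t_{n'}}+f_q^{ab}(t_n)\mathbb B^{ab}_{t_n,t_{n'}}$. By Chen's identity, $A_{n,n''}-A_{n,n'}-A_{n',n''}=O(|t_{n''}-t_n|^\lambda)$. Repeated bisection of the range of summation gives $\sum_kA_{k,k+1}=O(\delta^{\lambda-1})$. If $I_q=[i,i+1]$, then
\[
f_q^b(t_k)B^b(I_q^k)+f_q^{ab}(t_k)\mathbb B_k^{ab}(I_q)=A_{k,k+i+1}-A_{k,k+i}=A_{k+i,k+i+1}+O(\delta^\lambda).
\]
Since $\lambda>2H$, we may therefore replace $f_q^bB^b(I_q^k)$ by $-f_q^{ab}\mathbb B_k^{ab}(I_q)$ in \eqref{eq:first}. By \eqref{eq:lln}, the limit of \eqref{eq:first} cancels the sum over $q$ in \eqref{eq:deg4}.

\emph{Degree three, third chaos.} It remains to show that $\delta^{1-H}\sum_kf_{t_k}G_k\to0$. Here $f=x_1^ax_2^bx_3^c$ for fixed $a,b,c$, so that $f_{s,t}=f^e_sB^e_{s,t}+O(|t-s|^{2\gamma})$, and $G_k$ is the third chaos component of $\delta^{-3H}B^a(I_1^k)B^b(I_2^k)B^c(I_3^k)$. The variable $G_k$ is the multiple integral of a tensor product of three unit vectors, each of which has absolutely summable correlations in $k$. It follows that
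\[
\sum_{n\le k<n'}G_k=O\big((n'-n)^{1/2}\big),\qquad
\sum_{n\le k<n'}B^e_{t_n,t_k}G_k=O\big(|t_{n'}-t_n|^H(n'-n)^{1/2}\big).
\]
For the second bound, use the product formula. The fourth chaos part has variance $\lesssim|t_{n'}-t_n|^{2H}(n'-n)$, because symmetrization is a contraction. The second chaos part has variance $\lesssim\delta^{2H}(n'-n)$, because the $\varphi_q$ are bounded. Hypercontractivity gives the higher moments.

Now put $A_{n,n'}=\sum_{n\le k<n'}(f_{t_n}+f^e_{t_n}B^e_{t_n,t_k})G_k$. By the two bounds and H\"older's inequality,
\[
A_{n,n''}-A_{n,n'}-A_{n',n''}=O\big(\delta^{2\gamma}(n''-n)^{2\gamma+1/2}\big).
\]
As $2\gamma+\frac12>1$, bisection gives $\sum_kf_{t_k}G_k=\sum_kA_{k,k+1}=O(\delta^{-1/2})$. This suffices since $H<\frac12$.
\end{proof}

By \eqref{eq:hess}, if $X$ solves \eqref{eq:dev} and $x_p=f_p(X)$, then $\Psi_s=\psi_\nabla(X_s)$, where
\begin{equation}\label{eq:psi}
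\psi_\nabla=\sum_{(p,q,r)}c_{pqr}\,(\nabla_{v_q}\mathrm df_p)(v_r),\qquad v_p=\operatorname{grad}f_p .
\end{equation}

\subsection{Non-degeneracy}
From now on $n_0$ is fixed so that the next lemma holds.

\begin{lemma}\label{lem:nondeg}
Let $n_0$ be large enough. If $A$ is a trilinear form which is skew in its last two arguments, and $\sum_{(p,q,r)}c_{pqr}A(v_q,v_r,v_p)=0$ for all $v_1,v_2,v_3$, then $A=0$.
\end{lemma}

\begin{proof}
For cyclic $(p,q,r)$ put $e_q=c_{pqr}-c_{rqp}$. The hypothesis reads
\[
e_1A(v_1,v_2,v_3)+e_2A(v_2,v_3,v_1)+e_3A(v_3,v_1,v_2)=0 .
\]
Permuting the vectors cyclically gives a circulant system. It is non-singular provided $e_1+e_2+e_3\ne0$ and the $e_q$ are not all equal. With $C=c_HH(1-2H)>0$, we have $\varphi_r'(s)=-C\int_{I_r}|s-t|^{2H-2}\dd t$ for $s\notin I_r$. Hence
\[
e_q=C\int_{I_p}\int_{I_r}\big(\varphi_q(t)-\varphi_q(s)\big)|s-t|^{2H-2}\dd t\dd s .
\]
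The function $\varphi_q$ is negative to the left of $I_q$, positive to its right, and decreasing on both sides. Thus each $e_q$ is positive. Let $\Theta=\int_{I_1}\int_{I_2}|s-t|^{2H-1}\dd s\dd t$. As $n_0\to\infty$,
\[
n_0^{2-2H}e_1\to C\int_{I_2}\varphi_1=Cc_HH\Theta,\qquad n_0^{2-2H}e_3\to C^2\Theta .
\]
So $e_3/e_1\to1-2H\neq1$.
\end{proof}

\section{Adapted rotations when $H>\frac12$}

In this section $\alpha\in(0,\frac12)$, and we choose $\gamma$ with $2\gamma>1+\alpha$. Integrals are Young integrals. On $[0,1]$ we have $B=\bar B+J^\alpha W$, where $\bar B$ is $\F_0$-measurable. The process
\[
N_t=[B]_{\gamma;[-2,t]}+\int_{-\infty}^{-1}|B_s||s|^{-2-\alpha}\dd s,\qquad 0\le t\le1,
\]
is continuous and adapted, and $N_1\in L^{\infty-}$. Let $q$ be a matrix-valued $\gamma$-H\"older path with $q_0=0$, extended by zero to negative times. Define
\begin{equation}\label{eq:comm}
\C_t(q)=\frac{\alpha}{\Gamma(1-\alpha)}\int_{-\infty}^t\frac{q_t-q_s}{(t-s)^{1+\alpha}}\dd B_s .
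\end{equation}

\begin{lemma}\label{lem:comm}
Almost surely, for all such $q$, we have $|\C_t(q)|\lesssim[q]_\gamma N_t$ and
\begin{equation}\label{eq:commid}
\int_0^\cdot q\dd B=J^\alpha\Big(\int_0^\cdot q\dd W+\int_0^\cdot\C_s(q)\dd s\Big).
\end{equation}
If $q$ is constant after time $\tau\ge0$, then $N_t$ may be replaced by $N_{t\wedge\tau}$ in the bound.
\end{lemma}

\begin{proof}
By Young's inequality, the part of \eqref{eq:comm} over $[t-2l,t-l]$ is $\lesssim l^{2\gamma-1-\alpha}[q]_\gamma N_t$. This is summable over $l=2^{-n}$, $n\ge0$. On $(-\infty,t-2]$ we have $q_s=0$, and we integrate by parts. If $q$ is constant after $\tau$, then $B$ may be replaced by $B_{\cdot\wedge\tau}$ in \eqref{eq:comm}. This proves the bounds.

Suppose first that $\dot W$ is a smooth function of compact support. Then $\dot W=D^\alpha\dot B$, where
\[
D^\alpha f(t)=\frac\alpha{\Gamma(1-\alpha)}\int_{-\infty}^t\frac{f(t)-f(s)}{(t-s)^{1+\alpha}}\dd s
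\]
is the Marchaud derivative. It follows that $D^\alpha(q\dot B)=q\dot W+\C(q)$. The function $q\dot B$ is $\gamma$-H\"older and vanishes at negative times, so $q\dot B=J^\alpha D^\alpha(q\dot B)$. Integrating gives \eqref{eq:commid}.

In general, truncate and mollify the white noise $\dot W$. This does not increase the variance of any increment of $W$ or $B$. By Kolmogorov's criterion, a subsequence of the approximations converges almost surely, in $C^{\gamma-\alpha}[0,1]$ for $W$ and in the norm defining $N_1$ for $B$. Both sides of \eqref{eq:commid} are continuous for these norms, because $\gamma+(\gamma-\alpha)>1$.
\end{proof}

\begin{proposition}\label{prop:rot}
Let $O$ and $G$ be adapted matrix-valued processes with $\gamma$-H\"older paths. Suppose that $O$ is orthogonal and $O_0$ is deterministic, and let $h\in\mathcal H$. Then the law of $\int_0^\cdot O\dd B+\int_0^\cdot G\dd h$ is absolutely continuous with respect to that of $B$.
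\end{proposition}

\begin{proof}
Replacing $B$ by $O_0B$, we may assume that $O_0=\Id$. Let $h=J^{1+\alpha}\phi$. Marchaud's formula shows that $G\dot h=J^\alpha\phi^G$, where
\[
\phi^G_t=G_t\phi_t+\frac\alpha{\Gamma(1-\alpha)}\int_0^t\frac{G_t-G_s}{(t-s)^{1+\alpha}}\dot h_s\dd s .
\]
This is immediate for $\phi\in C_c^\infty(0,1)$. It extends to $L^2$ because $\gamma>\alpha$ makes $\phi\mapsto\phi^G$ bounded. By Lemma \ref{lem:comm},
\begin{equation}\label{eq:rot}
\int_0^\cdot O\dd B+\int_0^\cdot G\dd h=\bar B+J^\alpha\Big(\int_0^\cdot O\dd W+\int_0^\cdot b_s\dd s\Big),\qquad b=\phi^G+\C(O-\Id).
\end{equation}
The Young integral $\int O\dd W$ is also an It\^o integral. By L\'evy's theorem it is a Brownian motion independent of $\F_0$. The drift $b$ is adapted and almost surely square integrable. If we switch it off when $\int_0^t|b|^2$ reaches $n$, Girsanov's theorem shows that the right side of \eqref{eq:rot} has a law equivalent to that of $B$. Letting $n\to\infty$ proves the claim.
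\end{proof}

We also use an elementary remark: if a measurable bijection and its inverse both map a measure $\mu$ to a measure absolutely continuous with respect to $\mu$, then both images are equivalent to $\mu$.

\begin{proposition}\label{prop:young}
If $H>\frac12$, the solutions of \eqref{eq:pair} satisfy $\Law(\xi)\sim\Law(\eta)$.
\end{proposition}

\begin{proof}
Consider the bundle over $\mathcal M$ whose fibre at $x$ consists of the matrices in $O(m)$ with first $d$ rows $P(x)$. Lift $E_1,\dots,E_d$ to it, and set $E_i=0$ for $i>d$. This reduces the problem to the case $d=m$.

Write $\xi(w)$ and $\eta(w)$ for the solutions driven by a path $w$. Let $\Phi(w)=\int P(\xi(w))\dd w$ and $\bar\Phi(w)=\int P(\eta(w))^T\dd w$. Then $\eta\circ\Phi=\xi$ and $\xi\circ\bar\Phi=\eta$, so $\Phi$ and $\bar\Phi$ are inverse to each other. Proposition \ref{prop:rot} applies to both. Hence $\Law(\Phi(B))\sim\Law(B)$, and we apply $\eta$.
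\end{proof}

\section{Adapted projections when $H<\frac12$}

The aim of this section is the following result.

\begin{theorem}\label{thm:rough}
Let $\frac14<H<\frac12$, and suppose that $(E_iP)P^T=0$ for every $i$. Then the solutions of \eqref{eq:pair} satisfy $\Law(\xi)\sim\Law(\eta)$.
\end{theorem}

Put $\beta=\frac12-H$ and $\theta=2\gamma$. We will use that $\beta<\frac14<\gamma<1-H$ and $2\beta<\frac12<\theta<1$. For $\eps\in(0,1]$ write $\br x=|x|+\eps$. \emph{Constants implied by $\lesssim$ and $O(\cdot)$ do not depend on $\eps$.}

\subsection{A semimartingale approximation}
The next lemma is proved in the Appendix. We write $\check K$ for the reflection of a measure $K$.

\begin{lemma}\label{lem:kernels}
There are measures $\kappa=\eps^\beta\delta_0+k(x)\dd x$ and $K=\eps^{-\beta}\delta_0-j(x)\dd x$ on $[0,\infty)$ with $\kappa*K=\delta_0$ and the following properties. The measure $K*\check K$ has Fourier transform $(\eps^2+y^{-2})^{-\beta}$ and equals $\eps^{-2\beta}\delta_0-\nu(x)\dd x$. Moreover,
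\[
0\le k(x)\lesssim\br x^{\beta-1},\quad0\le j(x)\lesssim\br x^{-1-\beta},\quad0\le\nu(x)\lesssim\br x^{-1-2\beta},\quad\textstyle\int\nu=\eps^{-2\beta}.
\]
\end{lemma}

Direct integration gives
\begin{align}
\kappa([x,x+l])&\lesssim l\,(l+x)^{\beta-1}&&(x\ge0,\ l\ge\eps),\label{eq:k1}\\
\textstyle\int\br{y-x}^{c-1}\kappa(\mathrm dx)&\lesssim\br y^{c+\beta-1}&&(y\in\R,\ 0<c<1-\beta),\label{eq:k2}\\
\textstyle\int\br{y+x}^{-1-2\beta}\kappa(\mathrm dx)&\lesssim\br y^{-1-\beta}&&(y\ge0).\label{eq:k3}
\end{align}
Let $\kappa_t$ be the image of $\kappa$ under $x\mapsto t-x$. For a path $z$ on $(-\infty,1]$ put $(\K z)_t=\int(z_{t-x}-z_{-x})K(\mathrm dx)$. We approximate $B$ by the Gaussian semimartingale
\[
B^\eps_t=(\K W)_t=\eps^{-\beta}W_t-\int_0^t\int_{-\infty}^sj(s-r)\dd W_r\dd s .
\]
It has stationary increments, and the spectral density of its derivative increases to $|y|^{2\beta}$ as $\eps\downarrow0$. So the variance $\sigma_\eps^2(t)$ of a component increases to $c_Ht^{2H}$. Also $(\sigma_\eps^2)'(t)=2\int_t^\infty\nu$, so $\sigma^2_\eps$ is concave and non-decreasing. By \cite[Theorem 10.9]{FH}, these properties imply that the two-dimensional $\frac1{2H}$-variation of the covariance on $[s,t]^2$ is $\lesssim|t-s|^{2H}$.

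The estimates of \cite[Chapter 15]{FV} therefore hold uniformly in $\eps$. Namely, $[\mathbf B^\eps]_\gamma$ is bounded in $L^{\infty-}$, and the lifts of the piecewise linear approximations of $B^\eps$ converge at a uniform rate. Since finite-dimensional distributions converge, $\mathbf B^\eps\to\mathbf B$ in law as rough paths. Consequently, solutions of Stratonovich equations driven by $B^\eps$ converge in law to the solutions driven by $B$.

\subsection{An anticipating integral}
Consider a finite sum $F(a,b)=\sum_n\phi^n_a\psi^n_b$, for $a,b\le1$, of products of bounded progressive matrix-valued processes. Assume that these processes are deterministic and constant on $(-\infty,0]$, and that $F(0,0)=0$. Define
\[
T_F(s,r)=\iint F(a,b)\,\nu(a-b)\,\kappa_s(\mathrm da)\,\kappa_r(\mathrm db).
\]
Let $T^-_F(s,r)$ be the part of this integral over $a\le r\vee0$; it is $\F_r$-measurable. Put
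\[
\Lambda_F=\sup_{a,b}\frac{|F(a,b)|}{\br{a-b}^\theta\wedge1},\qquad\omega(s)=(1+|s|)^{-1-\beta}.
\]
Two applications of \eqref{eq:k2} give $|T_F(s,r)|\lesssim\Lambda_F\br{s-r}^{\theta-1}$. Since $F$ vanishes when $a\vee b\le0$, we have $T_F(s,r)=0$ for $s\vee r\le0$. For the same reason, \eqref{eq:k3} gives $|T_F(s,r)|\lesssim\Lambda_F\,\omega(s\wedge r)$ for $s\wedge r\le-1$. The same bounds hold for $T_F^-$. As $\theta>\frac12$,
\begin{equation}\label{eq:HS}
\int_{-\infty}^1\big(|T_F(s,r)|^2+|T^-_F(s,r)|^2\big)\dd r\lesssim\Lambda_F^2\,\omega(s)^2 .
\end{equation}

We integrate $T_F(s,\cdot)$ against $W$ by taking the anticipating factors outside the It\^o integral. For $t\in[0,1]$ and $s\le t$, let
\begin{align*}
\I_F(s,t)&=\int_{-\infty}^tT_F^-(s,r)\dd W_r+\int_{a>0}\Upsilon(a)\,\kappa_s(\mathrm da),\\
\Upsilon(a)&=\sum_n\phi_a^n\int_{-\infty}^a\Big(\int\psi^n_b\,\nu(a-b)\,\kappa_r(\mathrm db)\Big)\dd W_r .
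\end{align*}
Two properties will be needed.
\begin{enumerate}
\item[(L)] On an event where all $\phi^n,\psi^n$ agree up to time $t$ with deterministic functions, $\I_F(s,t)$ equals the Wiener integral over $(-\infty,t]$ of the corresponding deterministic kernel $T_F(s,\cdot)$.
\item[(C)] Fix $\eps$. If the factors $\phi^n,\psi^n$ converge boundedly, and uniformly in probability, then $\omega(s)^{-1}\I_F(s,t)$ converges in $L^2$, uniformly in $s$ and $t$.
\end{enumerate}
Property (L) follows from the locality of the It\^o integral and the stochastic Fubini theorem. Property (C) follows from \eqref{eq:k3}, \eqref{eq:HS}, the bound $\Lambda_F\le\eps^{-\theta}\sup|F|$, and Burkholder's inequality.

The next proposition is the main estimate of the paper.

\begin{proposition}\label{prop:key}
Let $\xi$ solve $\mathrm d\xi=V_i(\xi)\circ\mathrm dB^{\eps,i}$ on $\mathcal M$ from a deterministic point, and put $\xi_t=\xi_0$ for $t\le0$. Let $f(x,y)=\sum_n\phi^n(x)\psi^n(y)$ be a finite sum of products of smooth functions. Suppose that $f(x,\cdot)$ and all $V_if(x,\cdot)$ vanish at $x$, for every $x$. Then $F(a,b)=f(\xi_a,\xi_b)$ satisfies
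\[
\Lambda_F=O(1)\ \text{in }L^{\infty-},\qquad\|\I_F(s,t)\|_2\lesssim\omega(s).
\]
\end{proposition}

\begin{proof}
Differentiating $f(x,x)=0$ shows that $V_if(\cdot,x)$ also vanishes at $x$. So \eqref{eq:euler} gives $\Lambda_F\lesssim1+[\mathbf B^\eps]_\gamma^2$. By \eqref{eq:HS}, the integral of $T_F^-$ obeys the required bound. It remains to prove that $\|\int_{a>0}\Upsilon(a)\kappa_s(\mathrm da)\|_2\lesssim1$ for $0<s\le1$.

\emph{Step 1: decomposition into scales.} For $l\in\{\eps,2\eps,4\eps,\dots\}$, let $\Upsilon_l(a)$ be the part of $\Upsilon(a)$ where $l/2\le a-b<l$. For $l=\eps$ we take $0\le a-b<\eps$ instead. Put $c=a-l$, and let $m_r$ be the restriction of the measure $\nu(a-b)\kappa_r(\mathrm db)$ to this range of $b$. It vanishes for $r\le c$. For $c<r\le a$ it is carried by $[c,r]$ and has mass $\lesssim l^{-1-\beta}$, by \eqref{eq:k1}. Since $F(c,c)=0$,
\begin{multline}\label{eq:Yl}
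\Upsilon_l(a)=F(a,c)\int_c^am_r(1)\dd W_r+\int_c^am_r\big(F(c,\cdot)\big)\dd W_r\\
+\sum_n\phi^n(\xi)_{c,a}\int_c^am_r\big(\psi^n(\xi)_{c,\cdot}\big)\dd W_r .
\end{multline}
All three integrands are adapted. The inequalities of H\"older and Burkholder give
\begin{equation}\label{eq:crude}
\|\Upsilon_l(a)\|_2\lesssim(l^\theta\wedge1)\,l^{-\beta-1/2}.
\end{equation}
This is summable over $l>1$. It is summable over small $l$ only if $\theta>\beta+\frac12$, which requires $H>\frac13$. In general we need cancellation in the variable $a$.

\emph{Step 2: conditional means.} Let $l\le a$, and let $L\in\{l,2l,4l,\dots\}$ satisfy $L\le1$. We claim that
\begin{equation}\label{eq:cond}
\big\|\E[\Upsilon_l(a)\mid\F_{a-L}]\big\|_2\lesssim l^{\theta-1/2}L^{-\beta}.
\end{equation}
Expand the terms of \eqref{eq:Yl} around $\xi_c$, using \eqref{eq:euler}. The error in $L^2$ is $O(l^{\theta+\gamma-\beta-1/2})$, which is admissible because $\gamma>\beta$. What remains is a finite sum of terms $\Phi(\xi_c)\mathcal Y$, with $\Phi$ smooth and
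\[
\mathcal Y=\Pi_a\int_c^am_r(\Pi')\dd W^i_r .
\]
Here $\Pi_t$ and $\Pi'_t$ are coordinates of $\mathbf B^\eps_{c,t}$ whose levels add up to two. The variable $\mathcal Y$ is odd in $W$, so it is centred.

For $L\ge2l$, replace the increments of $W$ before time $a-L$ by an independent copy, and mark the resulting objects with a tilde. Then $\tilde{\mathcal Y}$ is centred and independent of $\F_{a-L}$. On $[c,a]$ the path $B^\eps-\tilde B^\eps$ has derivative
\[
\int_{-\infty}^{a-L}j(t-r)\dd(\tilde W-W)_r=O(L^{H-1})\qquad\text{in }L^{\infty-}.
\]
Hence the coordinates of level $n\in\{1,2\}$ of $\mathbf B^\eps_{c,t}$ and $\tilde{\mathbf B}^\eps_{c,t}$ differ by $O(l^{nH}(l/L)^{1-H})$. For $n=2$, this is seen by writing the difference, after an integration by parts, as two integrals against the derivative above. Therefore
\begin{equation}\label{eq:resample}
\big\|\E[\mathcal Y\mid\F_{a-L}]\big\|_4\le\|\mathcal Y-\tilde{\mathcal Y}\|_4\lesssim l^{\theta-\beta-1/2}(l/L)^{1-H}.
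\end{equation}
For $L=l$ the same bound on the conditional mean follows from $\|\mathcal Y\|_4\lesssim l^{\theta-\beta-1/2}$. Next write
\[
\Phi(\xi_c)=\Phi(\xi_{a-L})+\sum_{L'\in\{l,2l,\dots,L/2\}}\big(\Phi(\xi_{a-L'})-\Phi(\xi_{a-2L'})\big).
\]
The term with index $L'$ is $\F_{a-L'}$-measurable and has $L^4$ norm $O((L')^\gamma)$. Apply \eqref{eq:resample} at scale $L'$ to this term. Since $\gamma<1-H$, we get
\[
\big\|\E[\Phi(\xi_c)\mathcal Y\mid\F_{a-L}]\big\|_2\lesssim l^{\theta-\beta-1/2}\big((l/L)^{1-H}+l^\gamma\big).
\]
Both terms in the last bracket are at most $(l/L)^\beta$. This proves \eqref{eq:cond}.

\emph{Step 3: summation.} Let $l\le1$, and let $L_*$ be the element of $\{l,2l,\dots\}$ in $(\frac12,1]$. Write $\E_t$ for conditional expectation given $\F_t$. For $a\ge l$, decompose
\[
\Upsilon_l(a)=(1-\E_{a-l})\Upsilon_l(a)+\sum_{l\le L<L_*}(\E_{a-L}-\E_{a-2L})\Upsilon_l(a)+\E_{a-L_*}\Upsilon_l(a).
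\]
Assign the scales $l$, $L$ and $L_*$ to these terms. By \eqref{eq:crude} and \eqref{eq:cond}, a term of scale $L$ has $L^2$ norm $\lesssim l^{\theta-1/2}L^{-\beta}$. Except for the last term, its values at $a$ and $a'$ are orthogonal if $|a-a'|\ge L$. By \eqref{eq:k1},
\[
(\kappa_s\otimes\kappa_s)\{|a-a'|<L\}\lesssim L^{2\beta}\sum_{n\ge1}n^{2\beta-2}\lesssim L^{2\beta}.
\]
So each term contributes $O(l^{\theta-1/2})$ after integration against $\kappa_s$; for the last term we simply use $\kappa([0,1])\lesssim1$. The range $0<a<l$ has $\kappa_s$-measure $\lesssim l^\beta$, and contributes the same amount by \eqref{eq:crude}. Thus
\[
\Big\|\int_{a>0}\Upsilon_l(a)\,\kappa_s(\mathrm da)\Big\|_2\lesssim l^{\theta-1/2}\log(2/l).
\]
Since $\theta>\frac12$, the sum over the scales $l\le1$ is bounded uniformly in $\eps$.
\end{proof}

\subsection{Deterministic projections}
Let $p:(-\infty,1]\to\mathbb S$ be a deterministic step function equal to $p_0$ on $(-\infty,0]$. Set
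\begin{equation}\label{eq:FF}
F(a,b)=\Id-p_ap_b^T,\qquad\tilde F(a,b)=F(a,b)\,p_b,\qquad T=T_F .
\end{equation}
Define a $d$-dimensional process on $(-\infty,1]$ by
\[
Z^p_t=p_0W_t+\int\Big(\int_0^{a\vee0}(p_s-p_0)\dd B^\eps_s\Big)\kappa_t(\mathrm da).
\]
Since $K*\kappa=\delta_0$, we have $\K Z^p=\int_0^\cdot p\dd B^\eps$. Let $\W$ be the $d$-dimensional Wiener measure on paths $z:(-\infty,1]\to\R^d$ with $z_0=0$. The first part of the next lemma is a representation of the type found by Shepp \cite{Sh} and Hitsuda \cite{Hi}.

\begin{lemma}\label{lem:frozen}
For $t\in[0,1]$, the equation
\begin{equation}\label{eq:WH}
G(t,r)+\int_{-\infty}^tG(t,s)T(s,r)\dd s=T(t,r),\qquad r<t,
\end{equation}
has a unique solution in $L^2(-\infty,t)$. Its norm is at most $C(\Lambda_F)$, for an increasing function $C$ independent of $\eps$. Put $u^p_t(z)=\int_{-\infty}^tG(t,r)\dd z_r$. Then
\begin{gather}
\frac{\mathrm d\Law(Z^p)}{\mathrm d\W}=\exp\Big(\int_0^1u^p_t\cdot\mathrm dz_t-\frac12\int_0^1|u_t^p|^2\dd t\Big),\label{eq:dens}\\
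u^p_t(Z^p)=\E\Big[\int_{-\infty}^tT_{\tilde F}(t,r)\dd W_r\Bigm|Z^p_s,\ s\le t\Big].\label{eq:filter}
\end{gather}
\end{lemma}

\begin{proof}
Write $K^*$ and $\kappa^*$ for convolution with $\check K$ and $\check\kappa$. For $v\in L^2(\R)$ let
\[
\|v\|_\nu^2=\int|K^*v|^2=\frac12\iint|v_a-v_b|^2\nu(a-b)\dd a\dd b .
\]
Let $f$ be a step function with bounded support in $(-\infty,1]$, and let $v=\kappa^*f$. Then $v\in L^2$, $\|v\|_\nu=\|f\|_{L^2}$, and
\begin{equation}\label{eq:Zf}
Z^p(f):=\int f\cdot\mathrm dZ^p=\int K^*(p^Tv)\cdot\mathrm dW .
\end{equation}
Since $|p^Tv|=|v|$ pointwise, the variance of $Z^p(f)$ is
\[
\|p^Tv\|_\nu^2=\|v\|_\nu^2+\iint v_a\cdot F(a,b)v_b\,\nu(a-b)\dd a\dd b=\big(f,(\Id+T)f\big)_{L^2}.
\]
The integral operator $T$ is Hilbert--Schmidt by \eqref{eq:HS}.

We next bound $\Id+T$ from below. Extend $p$ by $p_{1+s}=p_{1-s}$, so that $p=p_0$ outside $[0,2]$. We have $|p_a-p_b|^2=2\operatorname{tr}(\Id-p_ap_b^T)$ and $\theta>2\beta$. Hence
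\[
\int|p_a-p_b|^2\nu(a-b)\dd a\lesssim\Lambda_F(1+|b|)^{-1-2\beta}.
\]
With $w=p^Tv$ we have $v=pw$, and so
\[
\|v\|_\nu^2\lesssim\|w\|_\nu^2+\Lambda_F\int|w_b|^2(1+|b|)^{-1-2\beta}\dd b\lesssim(1+\Lambda_F)\|w\|_\nu^2 .
\]
For the last inequality, note that $\|w\|^2_\nu\gtrsim\int|\hat w(y)|^2(|y|\wedge1)^{2\beta}\dd y$. This controls the part of $w$ with frequencies $|y|>1$ in $L^2$, and, since $2\beta<1$, the remaining part in $L^\infty$. Thus $\Id+T\gtrsim(1+\Lambda_F)^{-1}$. The same holds for its compression to $L^2(-\infty,t)$, which proves the assertions about \eqref{eq:WH}.

By the Feldman--H\'ajek theorem, $\Law(Z^p)\sim\W$, and the two measures agree on negative times. For $f$ supported in $(-\infty,t]$, equation \eqref{eq:WH} gives
\begin{equation}\label{eq:cov}
\E\big[u_t^p(Z^p)\,Z^p(f)\big]=\int T(t,r)f(r)\dd r .
\end{equation}
So the increments of the Gaussian process $Z^p-\int_0^\cdot u^p_t(Z^p)\dd t$ are orthogonal to the past of $Z^p$. In other words, $u^p$ is the drift of $Z^p$ in its own filtration. The martingale representation theorem and Girsanov's theorem now give \eqref{eq:dens}.

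Finally, by \eqref{eq:Zf}, $\kappa^*K^*=\Id$ and $p_bp_b^T=\Id$, the covariance of $\int_{-\infty}^tT_{\tilde F}(t,r)\dd W_r$ with $Z^p(f)$ is
\[
\iint F(a,b)\,p_bp_b^Tv_b\,\nu(a-b)\,\kappa_t(\mathrm da)\dd b=\int T(t,r)f(r)\dd r .
\]
This agrees with \eqref{eq:cov}, which proves \eqref{eq:filter}.
\end{proof}

\subsection{Projections depending on the observed past}
Let $\delta>0$. A \emph{feedback} is a measurable map $z\mapsto\mathsf p(z)$ into a finite set of step functions as above, with the following properties. Each $\mathsf p(z)$ equals a fixed $p_0$ before time $\delta$. On $[i\delta,(i+1)\delta)$ it is constant and depends only on $z$ up to time $i\delta$.

The equation $Z=Z^{\mathsf p(Z)}$ can be solved one interval at a time, and defines an adapted process $Z$. By induction over the intervals, for every $p$ and $t$,
\begin{equation}\label{eq:events}
\{\mathsf p(Z)=p\text{ up to time }t\}=\{\mathsf p(Z^p)=p\text{ up to time }t\},
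\end{equation}
and $Z=Z^p$ up to time $t$ on this event. Put $u=\sum_p\mathbf 1_{\{\mathsf p=p\}}u^p$. This process is adapted, since $u^p_t$ involves $p$ only up to time $t$.

\begin{lemma}\label{lem:feedback}
The law $\mathbb Q$ of $Z$ has density $\exp(\int_0^1u\cdot\mathrm dz-\frac12\int_0^1|u|^2)$ with respect to $\W$. Its relative entropy satisfies
\begin{equation}\label{eq:ent}
\operatorname{Ent}(\mathbb Q\,|\,\W)\le\frac12\int_0^1\|\I_{\tilde F}(t,t)\|_2^2\dd t,
\end{equation}
where $\tilde F$ is formed from $\mathsf p(Z)$ as in \eqref{eq:FF}. Moreover, $\W$-almost surely,
\begin{equation}\label{eq:uW}
\int_0^1|u_t|^2\dd t\le2\int_0^1\Big(|\I_F(t,t)|^2+C(\Lambda_F)^2\int_{-\infty}^t|\I_F(s,t)|^2\dd s\Big)\dd t,
\end{equation}
where $F$ is formed from $\mathsf p(z)$, and $z$ replaces $W$ in the definition of $\I_F$.
\end{lemma}

\begin{proof}
By \eqref{eq:events}, $\mathbb Q$ and $\Law(Z^p)$ agree on subsets of $\{\mathsf p=p\}$. The density follows from \eqref{eq:dens} and the locality of the It\^o integral. The events \eqref{eq:events} are determined by $Z$ up to time $t$, and also by $Z^p$ up to time $t$. Hence \eqref{eq:filter} and (L) give
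\[
u_t(Z)=\E[\I_{\tilde F}(t,t)\mid Z_s,\ s\le t].
\]
By Girsanov's theorem the entropy equals $\frac12\E\int_0^1|u_t(Z)|^2\dd t$, which proves \eqref{eq:ent}. On $\{\mathsf p=p\}$, equation \eqref{eq:WH} and (L) give $u_t=\I_F(t,t)-\int_{-\infty}^tG(t,s)\I_F(s,t)\dd s$. This proves \eqref{eq:uW}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Let $\xi^\eps$ solve the first equation in \eqref{eq:pair} with driver $B^\eps$. Under $\W$, let $\eta^\eps(z)$ solve the second with driver $\K z$. Then $\xi^\eps\to\xi$ and $\eta^\eps\to\eta$ in law as $\eps\to0$.

Define a feedback $\mathsf p^\delta$ by taking $p_0=P(\xi_0)$ and, on $[i\delta,(i+1)\delta)$, rounding $P(\eta^\eps_{i\delta}(z))$ to a finite $\delta$-net of $\mathbb S$ containing $p_0$. Let $Z^\delta$ and $\mathbb Q^\delta$ be the associated process and law, and put $\xi^{\eps,\delta}=\eta^\eps(Z^\delta)$. Since $\mathbb Q^\delta\ll\W$, this process solves the second equation in \eqref{eq:pair} with driver $\K Z^\delta=\int\mathsf p^\delta(Z^\delta)\dd B^\eps$. That driver has bracket $\eps^{-2\beta}t\,\Id$. In ambient coordinates the It\^o form of the equation is therefore
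\[
\mathrm d\xi^{\eps,\delta}=E_i(\xi^{\eps,\delta})\,\mathsf p^\delta_{in}\dd B^{\eps,n}+\tfrac12\eps^{-2\beta}(E_iE_i)(\xi^{\eps,\delta})\dd t .
\]
For $V_n=P_{in}E_i$, the hypothesis on $P$ gives
\[
V_nV_n=E_iE_i+\big((E_jP)P^T\big)_{ij}E_i=E_iE_i .
\]
So $\xi^\eps$ solves the same It\^o equation with $P(\xi^\eps)$ in place of $\mathsf p^\delta$. We now apply the usual Gronwall argument for Euler schemes, after stopping when the drift of $B^\eps$ has large $L^2[0,t]$ norm. It shows that, for fixed $\eps$ and $\delta\to0$,
\[
\xi^{\eps,\delta}\to\xi^\eps\quad\text{and}\quad\mathsf p^\delta(Z^\delta)\to P(\xi^\eps)\qquad\text{uniformly in probability.}
\]
Under $\W$, we also have $\mathsf p^\delta\to P(\eta^\eps)$ uniformly, almost surely.

Proposition \ref{prop:key} applies to $\xi^\eps$ with $f(x,y)=(\Id-P(x)P(y)^T)P(y)$. Together with (C) and \eqref{eq:ent}, it gives $\limsup_{\delta\to0}\operatorname{Ent}(\mathbb Q^\delta\,|\,\W)\lesssim1$. Relative entropy does not increase under the map $\eta^\eps$, and it is jointly lower semicontinuous for weak convergence. Letting $\delta\to0$ and then $\eps\to0$ gives $\operatorname{Ent}(\Law(\xi)\,|\Law(\eta))<\infty$. Hence $\Law(\xi)\ll\Law(\eta)$.

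For the converse, apply Proposition \ref{prop:key} to $\eta^\eps$ with $f(x,y)=\Id-P(x)P(y)^T$. The constant $\Lambda_F$ in \eqref{eq:uW} converges as $\delta\to0$, because $\br{a-b}\ge\eps$. So by (C) and \eqref{eq:uW}, for every $\vartheta>0$ there is $A_0$, independent of $\eps$, such that $\limsup_\delta\W(\int_0^1|u|^2>A_0)\le\vartheta$. By stopping and Chebyshev's inequality,
\[
\W\Big(\Big|\int_0^1u\cdot\mathrm dz\Big|>x,\ \int_0^1|u|^2\le A_0\Big)\le A_0/x^2 .
\]
Thus $\limsup_\delta\W(\mathrm d\mathbb Q^\delta/\mathrm d\W<1/A)\le2\vartheta$ for some $A$ independent of $\eps$. For continuous $\chi:C([0,1];\mathcal M)\to[0,1]$ it follows that $\E\chi(\eta^\eps)\le A\,\E\chi(\xi^\eps)+2\vartheta$. In the limit,
\[
\E\chi(\eta)\le A\,\E\chi(\xi)+2\vartheta .
\]
This inequality extends to Borel $\chi$ by approximation in $L^1(\Law(\xi)+\Law(\eta))$. Since $\vartheta$ is arbitrary, $\Law(\eta)\ll\Law(\xi)$.
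\end{proof}

\section{Equivalence and singularity}

Theorem A is contained in the following statement.

\begin{theorem}\label{thm:main}
Let $H\in(\frac14,1)$, $H\neq\frac12$.
\begin{enumerate}
\item[(i)] If $Y$ solves an elliptic equation \eqref{eq:Y} with metric $g$ and LeJan--Watanabe connection $\nabla$, then $\Law(Y)\sim\mu_{g,\nabla}$.
\item[(ii)] If $H>\frac12$, then $\mu_{g,\nabla}\sim\mu_{g,\bar\nabla}$ for any two connections compatible with $g$.
\item[(iii)] Suppose that $g\ne\bar g$, and let $\mathcal O$ be the open set where they differ. Alternatively, suppose that $H<\frac12$, $g=\bar g$ and $\nabla\ne\bar\nabla$, and let $\mathcal O$ be the open set where the connections differ. Then the restrictions of $\mu_{g,\nabla}$ and $\mu_{\bar g,\bar\nabla}$ to the paths which visit $\mathcal O$ are non-zero and mutually singular.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) We first remove the drift. With $b=V^*V_0$, the process $Y$ solves the driftless equation driven by $B+\int_0^\cdot b(Y)\dd t$.

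If $H<\frac12$, this driver is obtained from \eqref{eq:MVN} by adding to $W$ the bounded adapted drift $J^{\beta}b(Y)$. Its canonical lift is the translate of $\mathbf B$, because the perturbation is Lipschitz. Girsanov's theorem therefore shows that the laws with and without $V_0$ are equivalent.

If $H>\frac12$, let $Y(w)$ and $Y^0(w)$ be the solutions with and without drift. The maps $w\mapsto w+\int b(Y(w))\dd t$ and $w\mapsto w-\int b(Y^0(w))\dd t$ are inverse to each other. Proposition \ref{prop:rot} applies to both, since the path $t\mapsto t$ lies in $\mathcal H$. We reach the same conclusion.

Now let $V_0=0$. On $\mathcal M=O(M)$ take the horizontal fields $E_i$ of $\nabla$, and $P(u)=u^{-1}V(\pi u)$. Then $P^T=V^*u$, so $PP^T=\Id$. Along a horizontal curve $u_t$, formula \eqref{eq:LW} gives $P\frac{\mathrm d}{\mathrm dt}P^T=u_t^{-1}\nabla_tu_t=0$. Hence $(E_iP)P^T=0$. In \eqref{eq:pair} we have $\pi(\xi)=Y$, while $\pi(\eta)$ has law $\mu_{g,\nabla}$. Apply Proposition \ref{prop:young} or Theorem \ref{thm:rough}.

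(ii) Let $\mathcal M$ consist of the pairs $(u,\bar u)$ of orthonormal frames at a common point. Let $E_i$ move this point with velocity $u\mathsf e_i$, transporting $u$ by $\nabla$ and $\bar u$ by $\bar\nabla$. Take $P=u^{-1}\bar u$. Then $\eta$ and $\xi$ project to processes with laws $\mu_{g,\nabla}$ and $\mu_{g,\bar\nabla}$, and Proposition \ref{prop:young} applies.

(iii) Both restrictions are non-zero by Section 2.3. Take as test functions the ambient coordinates of $M$ and their pairwise sums. Choose a sequence $\delta\to0$ along which \eqref{eq:qv}, and Proposition \ref{prop:cubic} when $H<\frac12$, hold almost surely under both measures, for all test functions and rational $t$. Let $\mathcal E$ and $\bar{\mathcal E}$ be the sets of paths on which the limits take the values prescribed by $(g,\nabla)$ and by $(\bar g,\bar\nabla)$. Each has full measure for the corresponding law. It suffices to show that a path in $\mathcal E\cap\bar{\mathcal E}$ avoids $\mathcal O$.

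At every point of such a path, $|\mathrm df|_g=|\mathrm df|_{\bar g}$ for all test functions. So $g=\bar g$ there, which settles the first case. In the second case write $\bar\nabla_v=\nabla_v+A_v$, where $A_v$ is skew. By \eqref{eq:psi}, along the path we have
\[
0=\psi_\nabla-\psi_{\bar\nabla}=\sum_{(p,q,r)}c_{pqr}\,g(A_{v_q}v_r,v_p).
\]
The gradients of the coordinates span each tangent space. By Lemma \ref{lem:nondeg}, $A=0$ along the path.
\end{proof}

\subsection{Application to the Cameron--Martin theorem}
Let $\nabla$ be the Levi-Civita connection, and let $U,X$ solve \eqref{eq:dev}. For a smooth cylinder function $F=f(X_{s_1},\dots,X_{s_n})$, put
\[
D_hF=\sum_i\mathrm d_if(X_{s_1},\dots,X_{s_n})(U_{s_i}h_{s_i}).
\]
When $H>\frac12$, let $\mathcal W$ be the closure in $C^\gamma([0,1];\R^d)$ of the smooth paths starting at zero. It contains $\mathcal H$ and almost every path of $B$. For $w\in\mathcal W$, let $U(w)$ and $X(w)$ solve \eqref{eq:dev} with driver $w$. Given $h\in\mathcal H$, define the skew matrices
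\[
q_t(w)=\int_0^tU_s^{-1}R(U_s\dd w_s,U_sh_s)\,U_s .
\]
The following deterministic lemma is proved in the Appendix.

\begin{lemma}\label{lem:flow}
The derivative of $X(w)$ in the direction $h-\int_0^\cdot q(w)\dd w$ is $U(w)h$. This vector field on $\mathcal W$ has a global flow, of the form
\[
w^\lambda=\int_0^\cdot O^\lambda\dd w+\int_0^\cdot G^\lambda\dd h,\qquad\lambda\in\R .
\]
Here $O^\lambda$ and $G^\lambda$ are $\gamma$-H\"older paths which are non-anticipating functionals of $w$, the matrices $O^\lambda_t$ are orthogonal, and $O^\lambda_0=\Id$.
\end{lemma}

The map $w\mapsto X(w)$ is injective. So $\zeta^\lambda(X(w))=X(w^\lambda)$ defines a flow on a set of full $\mu_{g,\nabla}$-measure, with generator $U_th_t$. We can now prove Theorem B.

\begin{theorem}
Let $H>\frac12$ and $h=J^{1+\alpha}\phi\in\mathcal H$. Then $\zeta^\lambda_*\mu_{g,\nabla}\sim\mu_{g,\nabla}$ for all $\lambda\in\R$. With $q=q(B)$, extended by zero to negative times, every smooth cylinder function satisfies
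\begin{equation}\label{eq:ibp}
\E[D_hF]=\E\bigg[F\int_0^1\Big(\phi_t-\frac{\alpha}{\Gamma(1-\alpha)}\int_{-\infty}^t\frac{q_t-q_s}{(t-s)^{1+\alpha}}\dd B_s\Big)\cdot\mathrm dW_t\bigg].
\end{equation}
The It\^o integral on the right belongs to $L^{\infty-}$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:flow}, Proposition \ref{prop:rot} applies to $w\mapsto w^\lambda$ and to its inverse $w\mapsto w^{-\lambda}$. This proves quasi-invariance. The seminorm $[q]_\gamma$ is bounded by a polynomial in $[B]_\gamma$, so the last assertion follows from Lemma \ref{lem:comm}.

To prove \eqref{eq:ibp}, let $\tau_n=\inf\{t\ge0:N_t\ge n\}\wedge1$ and $q^n=q_{\cdot\wedge\tau_n}$. Then $[q^n]_\gamma$ is bounded by a constant. For $|\lambda|\le1$ put
\[
B^\lambda=\int_0^\cdot e^{-\lambda q^n}\dd B+\lambda h,\qquad b^\lambda=\lambda\phi+\C(e^{-\lambda q^n}-\Id).
\]
By Lemma \ref{lem:comm}, $b^\lambda=\lambda(\phi-\C(q^n))+O(\lambda^2)$, where $\C(q^n)$ and the error have deterministic bounds. (If $N_0\ge n$, then $q^n=0$.) Regard $F$ as a function on $\mathcal W$. By \eqref{eq:rot} and Girsanov's theorem,
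\[
\E\Big[F(B^\lambda)\exp\Big(-\int_0^1b^\lambda\cdot e^{-\lambda q^n}\mathrm dW-\frac12\int_0^1|b^\lambda|^2\dd t\Big)\Big]=\E[F(B)].
\]
The derivative of $F$ at $w$ has norm at most $C\exp(C[w]_\gamma^{1/\gamma})$, by the standard bound for linear Young equations \cite[Chapters 10--11]{FV}. Also $[B^\lambda]_\gamma\le C_n(1+[B]_\gamma)$. Since $1/\gamma<2$, Fernique's theorem allows us to differentiate at $\lambda=0$. We obtain
\[
\E\Big[\mathrm dF(B)\Big(h-\int_0^\cdot q^n\dd B\Big)\Big]=\E\Big[F\int_0^1(\phi-\C(q^n))\cdot\mathrm dW\Big].
\]
We have $[q^n]_\gamma\le[q]_\gamma$, and $q^n=q$ when $N_1<n$. Let $n\to\infty$ and use Lemma \ref{lem:flow}.
\end{proof}

\begin{theorem}
Let $\frac14<H<\frac12$ and $R\not\equiv0$. There are a path $h_t=t\mathsf e_i$ and smooth cylinder functions $F_\delta$ such that, in $L^{\infty-}$,
\[
F_\delta\to0\quad\text{and}\quad D_hF_\delta\to\mathcal R,\qquad\text{where }\E[\mathcal R\mid X]\not\equiv0 .
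\]
In particular $D_h$ is not closable in any $L^n$ with $1\le n<\infty$. No $z_h\in L^1$ satisfies $\E[D_hF]=\E[Fz_h]$ for all smooth cylinder functions $F$.
\end{theorem}

\begin{proof}
Fix a linear path $h$, a time $t$ and $f_1,f_2,f_3\in C^\infty(M)$. With $x_p=f_p(X)$, define
\[
F_\delta=S_\delta(x_1,x_2,x_3)_t-\delta\sum_{0\le t_k<t}\psi_\nabla(X_{t_k}).
\]
Then $F_\delta\to0$ by Proposition \ref{prop:cubic}. The process $D_hx_p=h^cE_c\tilde f_p(U)$ is regular, with coefficients $h^cE_bE_c\tilde f_p(U)$ and $h^cE_aE_bE_c\tilde f_p(U)$. Since $S_\delta$ is trilinear, Proposition \ref{prop:cubic} also gives the limit of $D_hS_\delta$.

The derivative of the second term in $F_\delta$ converges to the integral of
\[
h^cE_c\sum_{(p,q,r)}c_{pqr}(E_aE_b\tilde f_p)(E_a\tilde f_q)(E_b\tilde f_r).
\]
After the Leibniz rule is applied, this differs from the integrand in the limit of $D_hS_\delta$ only in the position of $E_c$. By \eqref{eq:ricci},
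\begin{equation}\label{eq:defect}
D_hF_\delta\to\mathcal R=-\int_0^t\sum_{(p,q,r)}c_{pqr}\,g\big(R(v_q,U_sh_s)v_r,v_p\big)\dd s,\qquad v_p=\operatorname{grad}f_p(X_s).
\end{equation}

Let $\bar U_s=\E[U_s\mid X]$, a linear map from $\R^d$ to $T_{X_s}M$. Using a regular conditional distribution, we may take it continuous in $s$. Then $\E[\mathcal R\mid X]$ is given by \eqref{eq:defect} with $\bar U$ in place of $U$. Suppose that it vanishes for all $h_s=s\mathsf e_i$, all rational $t$ and all coordinate functions $f_p$. By Lemma \ref{lem:nondeg}, almost surely,
\begin{equation}\label{eq:null}
R_{X_s}(\cdot,\bar U_s\mathsf e_i)=0\qquad\text{for all $i$ and all $s\in(0,1]$.}
\end{equation}

Let $\tau=\inf\{s:R_{X_s}\ne0\}\wedge1$, so that $\mathbb P(\tau<1)>0$. We claim that $U_\tau$ is a function of $X$. This is clear on $\{\tau=0\}$. On $\{\tau>0\}$, the curvature vanishes along $X$ up to time $\tau$. Applying \eqref{eq:qv} to its components, regarded as functions on $O(M)$, shows that $\nabla R$ vanishes there too. At a point $x$ where $R$ and $\nabla R$ vanish, the connection form in the radially parallel frame is $O(|y-x|^3)$. Hence the matrix of a frame $u$ relative to the radial frame has vanishing horizontal derivatives of orders one, two and three above $x$. By \eqref{eq:euler} with $n=3$, for $s\le\tau$ the frame $U_{s+\delta}$ differs by $O(\delta^{4\gamma})$ from the transport of $U_s$ along the short geodesic from $X_s$ to $X_{s+\delta}$. Since $4\gamma>1$, the frame $U_\tau$ is the limit of the transports of $U_0$ along inscribed geodesic polygons. This proves the claim.

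It follows that $\bar U_\tau=U_\tau$, so $\bar U_s$ is invertible for $s$ near $\tau$. On $\{\tau<1\}$ this contradicts \eqref{eq:null}. Thus $\E[\mathcal R\mid X]\not\equiv0$ for some choice of $h$, $t$ and $f_p$.

Finally, suppose that $z_h$ exists for this $h$. For a smooth cylinder function $G$,
\[
\E\big[(D_hG)\sin F_\delta+G\cos F_\delta\,D_hF_\delta\big]=\E[z_hG\sin F_\delta].
\]
Letting $\delta\to0$ gives $\E[G\mathcal R]=0$ for every such $G$, a contradiction.
\end{proof}

\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{lem:kernels}]
For $|b|<1$, the function $(\eps+1/z)^b$ is holomorphic off $[-1/\eps,0]$. Cauchy's formula around this interval gives
\begin{equation}\label{eq:stieltjes}
(\eps+1/z)^b=\eps^b+\frac{\sin\pi b}\pi\int_0^{1/\eps}\frac{(1/y-\eps)^b}{z+y}\dd y .
\end{equation}
Put $c=\pi^{-1}\sin\pi\beta$ and
\[
k(x)=c\int_0^{1/\eps}e^{-xy}(1/y-\eps)^\beta\dd y,\qquad j(x)=c\int_0^{1/\eps}e^{-xy}(1/y-\eps)^{-\beta}\dd y .
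\]
Then $\kappa$ and $K$ have Laplace transforms $(\eps+1/z)^{\beta}$ and $(\eps+1/z)^{-\beta}$, so $\kappa*K=\delta_0$. The Fourier transform of $K*\check K$ is $|\eps+1/(iy)|^{-2\beta}=(\eps^2+y^{-2})^{-\beta}$. Apply \eqref{eq:stieltjes} with $(\eps^2,y^2,-\beta)$ in place of $(\eps,z,b)$, and invert the Fourier transform. This gives
\[
\nu(x)=c\int_0^{1/\eps}e^{-|x|y}(y^{-2}-\eps^2)^{-\beta}\dd y .
\]
The value of the transform at zero gives $\int\nu=\eps^{-2\beta}$. For the upper bounds, split each integral at $y=1/(2\eps)$. Below this point the algebraic factors are comparable to $y^{-\beta}$, $y^\beta$ and $y^{2\beta}$ respectively. Above it, the integrals are bounded by constant multiples of $e^{-|x|/(2\eps)}$ times $\eps^{\beta-1}$, $\eps^{-1-\beta}$ and $\eps^{-1-2\beta}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flow}]
The map $w\mapsto U(w)$ is $C^1$ on $\mathcal W$ and Lipschitz on bounded sets \cite[Chapters 10--11]{FV}. It therefore suffices to prove the first assertion for smooth $w$ and $h$, where it is Bismut's computation \cite{Bi,Dr}. Take a variation of $X$ with $\partial_\lambda X=Uh$, and put $q=U^{-1}\nabla_\lambda U$. Since $\nabla_tU=0$, we have $\dot q=U^{-1}R(\dot X,Uh)U$. Since $\nabla$ is torsion free, $\dot w=U^{-1}\dot X$ satisfies $\partial_\lambda\dot w=\dot h-q\dot w$, as required.

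The vector field $w\mapsto h-\int q(w)\dd w$ is Lipschitz on bounded subsets of $\mathcal W$, so it has a local flow. To exclude explosion, note that $[U]_\gamma\lesssim[X]_\gamma$. Indeed, $U$ solves a Young equation with bounded smooth coefficients driven by the ambient coordinates of $X$, and we apply \eqref{eq:euler} with $n=0$. From $\partial_\lambda X(w^\lambda)=U(w^\lambda)h$ and Gronwall's lemma, $[X(w^\lambda)]_\gamma$ grows at most exponentially in $|\lambda|$. As $w^\lambda=\int U(w^\lambda)^{-1}\dd X(w^\lambda)$, the flow is global.

The flow equation restricts to each interval $[0,t]$, so $w^\lambda$ is non-anticipating. Define
\[
\partial_\lambda O_t^\lambda=-q_t(w^\lambda)O_t^\lambda,\qquad O_t^0=\Id,\qquad G_t^\lambda=O_t^\lambda\int_0^\lambda(O_t^r)^T\dd r .
\]
These paths have the stated properties, because $q$ is skew and $\gamma$-H\"older and $q_0=0$. Both $w^\lambda$ and $\int O^\lambda\dd w+\int G^\lambda\dd h$ solve the linear equation $\partial_\lambda y=h-\int q(w^\lambda)\dd y$ in $\mathcal W$ with initial value $w$. Hence they coincide.
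\end{proof}

\end{document}
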